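# Sharp conditions on the toughness for existence and uniqueness in one-dimensional dynamic debonding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riva and Nardini proved that the damped one-dimensional debonding model has a unique global solution if the toughness is Lipschitz to the right of every point. We replace this hypothesis by a necessary and sufficient one. We also prove that upper semicontinuity of the toughness suffices for existence, and that this is optimal up to null sets. Finally, we show that for every continuous toughness the solution is unique for generic data.

## 1. The problem and the results

### 1.1 The model

Fix $\nu\ge0$ and $\ell_*>0$. A *toughness* is a Borel function $\kappa:[\ell_*,\infty)\to(0,\infty)$ such that $\liminf_{x'\downarrow x}\kappa(x')>0$ for every $x$.

The *data* are
$$\ell_0\ge\ell_*,\qquad u_0\in H^1(0,\ell_0),\qquad u_1\in L^2(0,\ell_0),\qquad w\in H^1_{\rm loc}([0,\infty)),\qquad f\in L^2_{\rm loc}([0,\infty)^2),$$
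with $u_0(0)=w(0)$ and $u_0(\ell_0)=0$. A *solution* [RN, Definition 4.1] consists of a Lipschitz function $\ell$ with $\ell(0)=\ell_0$ and a displacement $u$, of class $H^1$ on bounded time intervals, such that
$$
\begin{cases}
u_{tt}-u_{xx}+\nu u_t=f \qquad (t>0,\ 0<x<\ell(t)),\\
u(t,0)=w(t),\qquad u(t,x)=0\ \text{ for }x\ge\ell(t),\\
u(0,\cdot)=u_0,\qquad u_t(0,\cdot)=u_1,
\end{cases}\tag{1.1}
$$
and such that Griffith's criterion holds for a.e. $t$:
$$0\le\dot\ell<1,\qquad G_{\dot\ell}\le\kappa(\ell),\qquad \big(G_{\dot\ell}-\kappa(\ell)\big)\dot\ell=0.\tag{1.2}$$
Here $G_\alpha=\frac{1-\alpha}{1+\alpha}G_0$ is the dynamic energy release rate. With $v=e^{\nu t/2}u$, for every $t_0\ge0$ and a.e. $t\in[t_0,t_0+\ell(t_0)/2]$,
$$G_0(t)=\frac{e^{-\nu t}}2\Big[(v_t-v_x)(t_0,\ell(t)-t+t_0)+\int_{t_0}^t\Big(\frac{\nu^2}4v+e^{\nu\tau/2}f\Big)(\tau,\ell(t)-t+\tau)\,d\tau\Big]^2.\tag{1.3}$$

### 1.2 Previous results

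Dal Maso, Lazzaroni and Nardini [DLN] proved existence and uniqueness for $\nu=0$ under Lipschitz-type assumptions. The best result for (1.1)–(1.2) known to me is the following.

**Theorem** (Riva–Nardini [RN, Theorem 4.6 and Remark 4.12]). *Suppose that for every $x$ the toughness is Lipschitz on some interval $[x,x+\varepsilon]$. Then for all data with locally bounded $f$ there is exactly one global solution.*

For $\nu=0$ they also give a Hölder toughness for which uniqueness fails, a discontinuous one for which existence fails, and an unbounded force for which uniqueness fails.

Other work treats speed-dependent toughness [LN], continuous dependence [R1], the quasistatic limit [R2], radial solutions [LMS], the formulation in higher dimension [LMRS], and controllability [DS]. To my knowledge, none of it weakens the Lipschitz hypothesis for (1.1)–(1.2), even for existence.

### 1.3 New results

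Let $\kappa^+(x)=\lim_{\varepsilon\downarrow0}\operatorname{ess\,sup}_{(x,x+\varepsilon)}\kappa$. Consider two conditions, the first of which implies the second.

**(S)** For every $x$, the restriction of $\kappa$ to some interval $[x,x+\varepsilon]$ is upper semicontinuous.

**(E)** $\kappa^+(x)\le\kappa(x)$ for every $x$.

**Theorem 1 (existence).**

(a) *If (S) holds, there is a global solution for all data, including $f\in L^2_{\rm loc}$.*

(b) *Conversely, suppose there is a local solution for all data with $f=0$. Then (E) holds, and $\kappa$ agrees a.e. with a toughness satisfying (S).*

Assume (E) and fix $x_0\ge\ell_*$. On a short interval $[x_0,x_0+\varepsilon]$, the toughness is bounded away from zero and essentially bounded. Define
$$\Phi(x)=2\int_{x_0}^xe^{\nu s}\kappa(s)\,ds,\qquad k(\Phi(x))=e^{\nu x}\kappa(x).\tag{1.4}$$
The map $\Phi$ is bi-Lipschitz onto an interval $[0,\bar z]$, which is the domain of $k$.

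A *path* is a nondecreasing function $\xi:(0,\delta)\to[0,\infty)$, for some $\delta>0$, with $\xi(0+)=0$ and $\xi(r)+r\le\bar z$. Let $\xi'$ denote its a.e. derivative, and put
$$D_\xi(r)=k(\xi(r))-k(\xi(r)+r).$$

**(U)** For every $x_0$, every path $\xi$ and every $A\ge1$, with the convention $1/0=\infty$,
$$\int_0^\delta\frac{dr}{\big[D_\xi(r)+Ar+Ar^2\xi'(r)\big]_+}=\infty .$$

**Theorem 2 (characterisation).** *Problem (1.1)–(1.2) has exactly one global solution for all data with locally bounded $f$ if and only if $\kappa$ satisfies (E) and (U).*

In (U), $r$ represents the gap between two competing fronts and $\xi(r)$ the position of the rear one. Only monotone paths occur because debonding is irreversible.

**Corollary 3.**

(a) *Let $\kappa$ be right-continuous. Suppose that for each $x_0$ there are $\varepsilon>0$ and a nondecreasing $\omega\ge0$ with*
$$\kappa(x)-\kappa(x')\le\omega(x'-x)\quad(x_0\le x<x'\le x_0+\varepsilon),\qquad\int_{0+}\frac{dr}{r+\omega(r)}=\infty .$$
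*Then (E) and (U) hold.*

(b) *Let $\omega$ be continuous, concave and increasing, with $\omega(0)=0$ and $\int_{0+}dr/\omega<\infty$. For every $\nu\ge0$ there is a toughness with modulus of continuity $\omega$ for which uniqueness fails with $f=0$.*

(c) *There is a toughness that satisfies (E) and (U) and has no right limit at $\ell_*$.*

Part (a) covers every nondecreasing right-continuous toughness, including those with dense jumps or a Cantor part. It also covers every log-Lipschitz toughness, and these can be nowhere differentiable.

**Theorem 4 (generic uniqueness).** *Let $\kappa$ be continuous and $f=0$, and fix $\ell_0$ and $u_0$. The global solution is unique for all $(u_1,w)$ outside a meagre subset of $L^2(0,\ell_0)\times\{w\in H^1_{\rm loc}([0,\infty)):w(0)=u_0(0)\}$.*

The necessity of (U) uses bounded forces, which is the class allowed in [RN]. For $f=0$ alone, the converse statements proved here are Theorem 1(b) and Corollary 3(b).

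Parametrising the front by characteristics comes from [DLN, RN]. Condition (U) refines Osgood's test [Os]; see [F] for sharp criteria for autonomous scalar equations. The limit passage in Section 3 borrows the energy-inequality method for gradient flows [AGS]. Theorem 4 is in the spirit of Orlicz's theorem for ordinary differential equations [Or].

## 2. Reduction to a scalar equation

Besides (1.3), we use two facts from [RN] about a prescribed front. The first is Duhamel's formula, stated as (2.3) below. The second is the following.

**Fact** ([RN, Theorem 1.14 and Remark 4.12]). *For all data and every nondecreasing 1-Lipschitz $\ell$ with $\ell(0)=\ell_0$, problem (1.1) has a unique solution, on $[0,\infty)$ as well as on any $[0,T]$. This solution is continuous and belongs to $C^0_tH^1_x\cap C^1_tL^2_x$.*

So all our solutions have the regularity stated in [RN], and a solution is determined by $\ell$. Solutions can be restarted at any time and concatenated.

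### 2.1 Characteristic coordinates

Put $y=t-x+\ell_0$, $\eta=t+x-\ell_0$ and $W(y,\eta)=v(t,x)$. The wave equation becomes
$$W_{y\eta}=cW+h,\qquad c=\nu^2/16,\qquad h=e^{\nu t/2}f/4 .$$

A *front* is a continuous nondecreasing function $X:[0,Y]\to[\ell_0,\infty)$ with $X(0)=\ell_0$, extended as a constant beyond $Y$. Set
$$\lambda(y)=y+X(y)-\ell_0,\qquad H(y)=y+2(X(y)-\ell_0).$$
The relation $\ell\circ\lambda=X$ defines a nondecreasing 1-Lipschitz function $\ell$. The debonded region is
$$\eta_-(y)<\eta<H(y),\qquad\eta_-(y)=\max(-y,\,y-2\ell_0).$$

The functions $\ell$ with $0\le\dot\ell<1$ a.e. correspond exactly to the absolutely continuous fronts. For these, $\lambda$ and $\lambda^{-1}$ preserve null sets, and $X'=\dot\ell/(1-\dot\ell)$.

For a.e. $y$, the function $W_y(y,\cdot)$ is absolutely continuous on $[\eta_-(y),H(y)]$, with derivative $cW+h$. Let $p(y)=p[X](y)$ be its value at $\eta=H(y)$. We call $p$ the *trace*. Since $2W_y=v_t-v_x$, formula (1.3) says that $G_0(\lambda(y))=2e^{-\nu\lambda(y)}p(y)^2$. Define
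$$q(y)=\sqrt2\,e^{\nu(\ell_0-y)/2}p(y),\qquad\text{so that}\qquad q^2=e^{\nu X}\,G_0\circ\lambda .\tag{2.1}$$

Criterion (1.2) is equivalent to $\dot\ell=(G_0-\kappa(\ell))_+/(G_0+\kappa(\ell))$, and hence to $2\kappa(X)X'=(G_0\circ\lambda-\kappa(X))_+$. Under (E), use (1.4) with $x_0=\ell_0$ and put $Z=\Phi(X)$. By the chain rule for monotone absolutely continuous functions, (1.2) is locally equivalent to
$$Z'=\big(q^2-k(Z)\big)_+\ \text{ a.e.},\qquad Z(0)=0,\tag{2.2}$$
with $Z$ absolutely continuous. We write $q=q[Z]$ to show the dependence on the front, and we also call $Z$ a front.

### 2.2 Dependence of the trace on the front

In Sections 2–5 we take $Y,\varepsilon\le\ell_0/4$ and fronts with values in $[\ell_0,\ell_0+\varepsilon]$. Then $\lambda\le\ell_0/2$ and $H\le\ell_0$ on $[0,Y]$. Put
$$p_0(y)=\tfrac12\big(u_1+\tfrac\nu2u_0-u_0'\big)(\ell_0-y).$$
Let $W_0(\eta)=u_0(\ell_0+\eta)$ for $\eta\le0$, and $W_0(\eta)=0$ for $\eta\ge0$.

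For $0\le y\le Y$ and $-y\le\eta\le\ell_0$, Duhamel's formula [RN, Proposition 1.8 and Remark 4.12] reads
$$W(y,\eta)=W_0(\eta)+\int_0^y\mathbf 1_{\{-s<\eta<H(s)\}}\Big[p_0(s)+\int_{-s}^\eta(cW+h)(s,\sigma)\,d\sigma\Big]ds.\tag{2.3}$$
Since $W=0$ for $\eta\ge H(y)$, it gives
$$p(y)=p_0(y)+c\int_{-y}^{\ell_0}W(y,\sigma)\,d\sigma+\int_{-y}^{H(y)}h(y,\sigma)\,d\sigma.\tag{2.4}$$
Let $m(y)=|p_0(y)|+\int_{-y}^{\ell_0}|h(y,\sigma)|\,d\sigma$. This function belongs to $L^2(0,\ell_0/4)$.

**Lemma 5.** *With $C_0=C_0(\nu,\ell_0)$, and with $C$ independent of $Y$ and of the fronts,*
$$\sup_\eta|W(y,\eta)|\le C_0\Big(\|u_0\|_\infty+\int_0^ym\Big),\qquad |p[X]|\le m+C,\tag{2.5}$$
$$|p[X_1]-p[X_2]|(y)\le C\max_{[0,y]}|X_1-X_2|+\Big|\int_{H_1(y)}^{H_2(y)}h(y,\sigma)\,d\sigma\Big|.\tag{2.6}$$

*Proof.* Gronwall's lemma applied to (2.3) gives the first bound in (2.5), and (2.4) then gives the second. The bracket in (2.3) is likewise bounded by $m(s)+C$.

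Let $R(y)=\int_{-y}^{\ell_0}|W_1-W_2|(y,\eta)\,d\eta$. For fixed $s$, the two indicator functions in (2.3) differ on an $\eta$-interval of length $2|X_1-X_2|(s)$, and the two brackets differ by at most $cR(s)$. Hence
$$R(y)\le2\int_0^y(m+C)|X_1-X_2|\,ds+2c\ell_0\int_0^yR\,ds .$$
Gronwall's lemma and (2.4) give (2.6). ∎

By dominated convergence, $Z\mapsto q[Z]$ is continuous from the uniform norm to $L^2(0,Y)$. If $f$ is locally bounded, there is a constant $L$ such that
$$|q[Z_1]-q[Z_2]|(y)\le L\max_{[0,y]}|Z_1-Z_2|\quad\text{for a.e. }y.\tag{2.7}$$

The next lemma is a converse of (2.7).

**Lemma 6.** *Take $u_0=0$ and $w=0$.*

(a) *Given a front $Z_1$ and $q_1\in L^2(0,Y)$, there is $u_1\in L^2(0,\ell_0)$ such that $q[Z_1]=q_1$ when $f=0$.*

(b) *Let $Z_2$ be a second front such that $d=Z_2-Z_1$ is positive and nondecreasing on $(0,Y]$. Let $q_2$ be measurable with $|q_2-q_1|\le Cd$. Then, with the same $u_1$, there is a bounded $f$ such that $q[Z_1]=q_1$ and $q[Z_2]=q_2$.*

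*Proof.* Let $X_i$ and $p_i$ correspond to $Z_i$ and $q_i$.

(a) By (2.4) and (2.5), $p[X_1]=p_0+Bp_0$, where $B$ is linear and $|Bp_0(y)|\le C\int_0^y|p_0|$. A Neumann series inverts $I+B$ on $L^2(0,Y)$. Take $p_0=(I+B)^{-1}p_1$. Set $u_1(\ell_0-y)=2p_0(y)$ for $y<Y$, and $u_1=0$ elsewhere.

(b) The function $\Delta=X_2-X_1$ is comparable to $d$, so $\max_{[0,y]}\Delta\le C\Delta(y)$. We look for a force supported between the two fronts:
$$h(y,\eta)=\beta(y)\,\mathbf 1_{\{0<y<Y,\ H_1(y)<\eta<H_2(y)\}} .$$
Such a force does not affect $p[X_1]$. Let $\tilde p$ be the trace for $X_2$ when $\beta=0$. By linearity, (2.4) and (2.5),
$$p[X_2]=\tilde p+2\Delta\beta+B_2\beta,\qquad |B_2\beta(y)|\le C\int_0^y\Delta|\beta|\le C\Delta(y)\int_0^y|\beta|,$$
with $B_2$ linear. We must therefore solve
$$\beta+\frac{B_2\beta}{2\Delta}=\frac{p_2-\tilde p}{2\Delta}.$$
The right side is bounded: $|p_2-p_1|\le C\Delta$ by hypothesis, and $|p_1-\tilde p|\le C\Delta$ by (2.6). A Neumann series gives a solution $\beta\in L^\infty(0,Y)$. ∎

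## 3. Proof of Theorem 1

### Part (a)

**Approximation.** Choose $\varepsilon$ so that $k$ is upper semicontinuous, and hence bounded, on $[0,\bar z]$. By (2.5) there is $M\in L^1$, with $M\ge1$, such that $q[Z]^2\le M$ for all fronts. Choose $Y$ with $\int_0^YM\le\bar z$. The set
$$\mathcal S=\{Z\in AC([0,Y]):\ Z(0)=0,\ 0\le Z'\le M\}$$
is convex and compact in $C([0,Y])$.

The Lipschitz functions $k_n(z)=\max_\zeta(k(\zeta)-n|z-\zeta|)$ decrease pointwise to $k$. Keeping $\Phi$ fixed, consider the map
$$Z\longmapsto\int_0^{\,\cdot}\big(q[Z]^2-k_n(Z)\big)_+\,ds .\tag{3.1}$$
It sends $\mathcal S$ continuously into itself, so by Schauder's theorem it has a fixed point $Z_n$. Along a subsequence, $Z_n\to Z\in\mathcal S$ uniformly. Then $g_n:=q[Z_n]^2\to g:=q[Z]^2$ in $L^1$, and $Z_n'\rightharpoonup Z'$ weakly in $L^1$.

**Lower bound for $Z'$.** For $n\ge j$ we have $Z_n'\ge(g_n-k_j(Z_n))_+$. Letting $n\to\infty$ and then $j\to\infty$ gives
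$$Z'\ge(g-k(Z))_+ .$$

**Upper bound for $Z'$.** Since $k_n\ge k$,
$$(Z_n')^2+k(Z_n)Z_n'\le g_nZ_n'.\tag{3.2}$$
The functions $k(Z_n)Z_n'$ are dominated by $M\sup k$. Their primitives $\int_0^{Z_n}k$ converge uniformly to $\int_0^Zk$. Hence $k(Z_n)Z_n'\rightharpoonup k(Z)Z'$ weakly in $L^1$.

Integrate (3.2) over any measurable set on which $M$ is bounded. On such a set the $Z_n'$ are uniformly bounded. The first term is therefore weakly lower semicontinuous, and the other two converge. It follows that $(Z')^2+k(Z)Z'\le gZ'$ a.e., so
$$Z'\le(g-k(Z))_+.$$
Thus $Z$ solves (2.2), and we have a local solution.

**Continuation.** By Zorn's lemma there is a solution on an interval $[0,T)$ that cannot be extended. Suppose $T<\infty$. Then $\ell$ extends to $[0,T]$, since it is 1-Lipschitz. By the Fact, $u$ extends too and provides admissible data at time $T$. Local existence then extends the solution beyond $T$, a contradiction. ∎

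### Part (b)

**Necessity of (E).** Suppose $\kappa(x_0)<\kappa^+(x_0)$. Choose numbers $a,b$ with $\kappa(x_0)<a<b<\kappa^+(x_0)$. Take $\ell_0=x_0$, $u_1\equiv\sqrt{2a}$, and $u_0$, $w$, $f$ all zero.

By (2.4) and (2.5), any solution satisfies $\kappa(x_0)<G_0(t)<b$ for a.e. small $t$. By the first inequality and (1.2), the front cannot stay at $x_0$, so $\ell(t)>x_0$ for $t>0$. By the second, $\kappa(\ell)<b$ a.e. where $\dot\ell>0$. Hence, for small $t$,
$$\int_{x_0}^{\ell(t)}(\kappa-b)_+\,dx=\int_0^t(\kappa(\ell)-b)_+\,\dot\ell\,d\tau=0 .$$
This contradicts $b<\kappa^+(x_0)$.

**A representative satisfying (S).** At points of approximate continuity we have $\kappa\le\kappa^+$. So (E) gives $\kappa=\kappa^+$ a.e. The function $\kappa^+$ is finite, and by its definition it is upper semicontinuous from the right. Let $\kappa^*$ be its upper semicontinuous envelope.

For rational $\alpha$, the set $\{\kappa^+<\alpha\}$ contains a right neighbourhood of each of its points. It therefore differs from its interior by a countable set. Consequently $\kappa^*=\kappa^+$ outside a countable set.

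Put $\hat\kappa=\kappa^*$ where $\kappa^*$ is finite, and $\hat\kappa=\kappa^+$ elsewhere. Given $x$, choose $\varepsilon$ so that $\kappa^+$ lies between two positive constants on $[x,x+2\varepsilon]$. Then $\hat\kappa=\kappa^*$ on $(x,x+\varepsilon]$, and
$$\limsup_{x'\downarrow x}\hat\kappa(x')\le\kappa^+(x)\le\hat\kappa(x).$$
So $\hat\kappa$ is a toughness that satisfies (S) and equals $\kappa$ a.e. ∎

## 4. Proof of Theorem 2

### 4.1 Conditions (E) and (U) imply existence

By Theorem 1, it suffices to prove (S).

If $\kappa(x_0)>\kappa^+(x_0)$, then $k(0)-k(r)$ is bounded below by a positive constant for a.e. small $r$. The path $\xi\equiv0$ then violates (U). Hence $\kappa=\kappa^+$ everywhere, and $\kappa$ is upper semicontinuous from the right.

Suppose (S) fails at $x_0$. Then there are a strictly decreasing sequence $z_n\to0$ in $(0,\bar z/2)$ and numbers $j_n>0$ with
$$\limsup_{z\uparrow z_n}k(z)>k(z_n)+2j_n.$$
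Choose a strictly decreasing sequence $r_n\to0$ such that $r_n\le\min(2^{-n}j_n,\bar z/2)$ and $k\le k(z_n)+j_n$ on $[z_n,z_n+r_n]$. Then choose $\xi_n$ with
$$\max(z_{n+1},\,z_n-r_{n+1})<\xi_n<z_n,\qquad k(\xi_n)\ge k(z_n)+2j_n .$$

Let $\xi=\xi_n$ on $[r_{n+1},r_n)$. This is a path, and $D_\xi\ge j_n$ on $[r_{n+1},r_n)$. The integral in (U) is at most $\sum r_n/j_n<\infty$, a contradiction.

### 4.2 Conditions (E) and (U) imply uniqueness

Suppose two different solutions have the same data, with $f$ locally bounded. Restart them at the last time up to which they agree. We obtain solutions $Z_1,Z_2$ of (2.2) on some $[0,Y]$ such that
$$\rho(y):=\max_{[0,y]}|Z_1-Z_2|>0\quad\text{for all }y>0 .$$
By (S), we may assume $k\le\bar k$ everywhere, for a constant $\bar k$.

The functions $a=\min(Z_1,Z_2)$, $b=\max(Z_1,Z_2)$ and $\rho$ are nondecreasing and absolutely continuous. For $0<r<\delta:=\rho(Y)$, put
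$$\tau(r)=\min\{y:\rho(y)=r\},\qquad\xi(r)=a(\tau(r)).$$
Then $\tau$ is increasing, $\tau(0+)=0$, and $b(\tau(r))=\xi(r)+r$. So $\xi$ is a path.

Call $y\in(0,Y)$ *good* if $Z_1,Z_2,\rho$ are differentiable at $y$, both equations (2.2) and estimate (2.7) hold at $y$, and $\rho'(y)>0$. On the remaining set $\rho'=0$ a.e., so its image under $\rho$ is null. Hence $y=\tau(r)$ is good for a.e. $r$.

Fix such an $r$ and let $\mu=\rho'(y)>0$. The function $\rho-(b-a)$ has a minimum at $y$, so
$$\mu=b'(y)-a'(y),\qquad\tau'(r)=1/\mu,\qquad a'(y)=\mu\,\xi'(r).$$
Let $q_a$ and $q_b$ be the values of $q$ at $y$ for the rear and the leading front. Since $b'>0$, equation (2.2) gives
$$b'=q_b^2-k(b),\qquad a'\ge q_a^2-k(a).$$
In particular $|q_a|\le\sqrt{a'}+\sqrt{\bar k}$. By (2.7), $|q_b-q_a|\le Lr$. Therefore
$$
\begin{aligned}
\mu&\le D_\xi(r)+2Lr|q_a|+L^2r^2\\
&\le D_\xi(r)+Cr+2Lr\sqrt{\mu\,\xi'(r)}\\
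&\le D_\xi(r)+Cr+2L^2r^2\xi'(r)+\mu/2 .
\end{aligned}
$$
With $A=\max(1,C,2L^2)$ we obtain
$$\int_0^\delta\frac{dr}{[D_\xi+Ar+Ar^2\xi']_+}\le2\int_0^\delta\tau'(r)\,dr\le2Y .$$
This contradicts (U).

### 4.3 Necessity

Assume that a global solution exists for all data with locally bounded $f$. Then (E) holds by Theorem 1(b). Suppose (U) fails for some $x_0$, $\xi$ and $A$. We construct two solutions with the same data and $\ell_0=x_0$.

Write $D=D_\xi$ and
$$\mu(r)=D(r)_++r+r^2\xi'(r).$$
The bracket in (U) is positive a.e. and is at most $A\mu$. Hence
$$\int_0^\delta\frac{dr}{\mu}<\infty,\qquad 0\le\mu-D\le(A+1)\,r\,(1+r\xi')\quad\text{a.e.}\tag{4.1}$$

**Parametrising the path.** The path may have jumps and a singular part, so we parametrise its completed graph. Fix a small $S<\delta$. For $0<s\le S$ let
$$r(s)=\sup\{\varrho\in(0,\delta):\xi(\varrho)+\varrho\le s\},\qquad a(s)=s-r(s),$$
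and put $r(0)=a(0)=0$. Both functions are nondecreasing and 1-Lipschitz, and $r(s)>0$ for $s>0$.

The derivative $r'$ vanishes a.e. on the preimage of any null set. So, for a.e. $s$, one of the following holds.

1. $r'(s)>0$, the path $\xi$ is differentiable at $r(s)$, and the pointwise bound in (4.1) holds at $r(s)$. In this case $a(s)=\xi(r(s))$ and $a'(s)=\xi'(r(s))\,r'(s)$.
2. $r'(s)=0$ and $a'(s)=1$.

Define $\theta(s)=r'(s)/\mu(r(s))$ in case 1, and $\theta(s)=r(s)^2$ in case 2. Then $\theta>0$ a.e., and $\theta$ is integrable by (4.1). Hence $y(s)=\int_0^s\theta$ has an absolutely continuous inverse $s(y)$ on $[0,Y]$, where $Y=y(S)$. We take $S$ so small that $Y\le\ell_0/4$.

**The two fronts.** Set
$$Z_1(y)=a(s(y)),\qquad Z_2(y)=s(y),\qquad q_i=\sqrt{Z_i'+k(Z_i)} .$$
Each pair $(Z_i,q_i)$ satisfies (2.2). The gap $d=Z_2-Z_1=r(s(\cdot))$ is positive and nondecreasing on $(0,Y]$.

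Let $\bar k=\operatorname{ess\,sup}k$. Then $k(Z_i)\le\bar k$ a.e. on $\{Z_i'>0\}$. Since $Z_2'>0$ a.e., it follows that $q_2\in L^2$. We claim that
$$|q_2^2-q_1^2|\le C\,d\,q_1\quad\text{a.e.}\tag{4.2}$$

In case 1, $d'=\mu$ and $Z_1'=\xi'\mu\ge(d\,\xi')^2$, where $\mu$, $\xi'$ and $D$ are evaluated at $d$. Thus $q_1\ge d\,\xi'$. Also $q_1\ge\sqrt{\inf k}>0$. Since $q_2^2-q_1^2=\mu-D$, the claim follows from (4.1).

In case 2, $d'=0$ and $Z_1'=d^{-2}$. Thus $d\,q_1\ge1$, while $|q_2^2-q_1^2|=|k(Z_2)-k(Z_1)|\le\bar k$. This proves (4.2).

Dividing (4.2) by $q_1+q_2$ gives $|q_2-q_1|\le Cd$. In particular $q_1\in L^2$. Lemma 6 now provides one set of data, with bounded $f$, for which $q[Z_1]=q_1$ and $q[Z_2]=q_2$. These data have two different local solutions. Both extend globally, by restarting and using the assumed existence. So uniqueness fails. ∎

## 5. Proof of Corollary 3

We first note that (U) follows from the simpler condition
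$$\int_0^\delta\frac{dr}{r+D_\xi(r)_+}=\infty\quad\text{for every }x_0\text{ and every path }\xi.\tag{5.1}$$
Indeed, the set $\{r\xi'>1\}$ contributes at most $\int_0^\delta\xi'<\infty$ to this integral. On its complement, the bracket in (U) is at most $2A(r+(D_\xi)_+)$.

**(a)** Right-continuity gives (E). For $x_0\le x<x'\le x_0+\varepsilon$,
$$e^{\nu x}\kappa(x)-e^{\nu x'}\kappa(x')\le e^{\nu x}\omega(x'-x).$$
Since $\Phi$ is bi-Lipschitz, $D_\xi(r)\le C\omega(Cr)$ for small $r$. This gives (5.1).

**(b)** Let $\kappa(x)=1-\omega(x-\ell_*)$ near $\ell_*$, continued as a constant, and take $\ell_0=\ell_*$. There is $\alpha>0$ such that $k(0)-k(z)\ge\omega(\alpha z)-Cz$.

By Lemma 6(a), choose data with $f=0$ such that $q[0]\equiv\sqrt{k(0)}$. Then $Z\equiv0$ solves (2.2).

Since $r/\omega(r)\le\int_0^r ds/\omega(s)\to0$ as $r\to0$, estimate (2.7) gives, for small $Y$ and all $Z\in\mathcal S$,
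$$q[Z]^2-k(Z)\ge\omega(\alpha Z)-CZ\ge\tfrac12\omega(\alpha Z).$$
Define $Z_*$ by $\int_0^{Z_*(y)}2\,dz/\omega(\alpha z)=y$, so that $Z_*'=\frac12\omega(\alpha Z_*)$. For small $Y$ it belongs to $\mathcal S$.

The map (3.1), with the continuous function $k$ in place of $k_n$, preserves the nonempty compact convex set $\{Z\in\mathcal S:Z\ge Z_*\}$. A fixed point in this set is a second solution. Both solutions extend globally by Theorem 1.

**(c)** Let $z_1=1$ and $z_{n+1}=\frac14z_ne^{-1/z_n}$. Put $k=2$ on $[0,\infty)$ outside the intervals $[z_n,2z_n]$. On each of these intervals, let $k$ fall linearly to $1$ at the midpoint and return linearly to $2$. Define
$$x(z)=\ell_*+\int_0^z\frac{d\zeta}{2k(\zeta)},\qquad\kappa(x(z))=e^{-\nu x(z)}k(z).$$
Then (1.4) at $x_0=\ell_*$ returns this $k$. The toughness $\kappa$ satisfies (E), is locally Lipschitz on $(\ell_*,\infty)$, and has no right limit at $\ell_*$. It remains to check (5.1) at $\ell_*$.

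Let $2z_{n+1}<r<z_n/2$. If $\xi(r)+r<z_n$, then $k(\xi(r)+r)=2$ and $D_\xi(r)\le0$. Otherwise $\xi(r)>z_n/2$, and $D_\xi(r)\le2r/z_n$. For every large $n$, this range of $r$ therefore contributes at least
$$\frac{z_n}{z_n+2}\log\frac{z_n}{4z_{n+1}}\ge\frac13$$
to the integral in (5.1). ∎

## 6. Proof of Theorem 4

Encode $(u_1,w)$ by the function
$$\phi(y)=p_0(y)\quad(0<y<\ell_0),\qquad\phi(\ell_0+t)=\frac{d}{dt}\big(e^{\nu t/2}w(t)\big)\quad(t>0).$$
This identifies the data space homeomorphically with $L^2_{\rm loc}([0,\infty))$.

Fix an integer $N\ge1$ and put $T=N\ell_0$. Let $\mathcal B_N$ be the set of $\phi$ admitting two global solutions with $\max_{[0,T]}|\ell_1-\ell_2|\ge1/N$. It suffices to show that $\mathcal B_N$ is nowhere dense. We work successively on the blocks $I_i=[i\ell_0,(i+1)\ell_0]$, $0\le i<N$.

### Step 1. Recovering the data from the trace

Let $X:[0,T]\to[\ell_0,\ell_0+T]$ be a front, so that $H\le3T$ on $[0,T]$. Put $\gamma(\eta)=-\eta$ for $\eta\le0$ and $\gamma(\eta)=H^{-1}(\eta)$ for $\eta\ge0$. Integrating $W_{y\eta}=cW$ from the front gives, for $0\le y\le T$ and $\eta_-(y)\le\eta\le3T$,
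$$W(y,\eta)=W_0(\eta)+\int_{\min(y,\gamma(\eta))}^y\Big[p(s)-c\int_\eta^{3T}W(s,\sigma)\,d\sigma\Big]ds.\tag{6.1}$$

For arbitrary $p\in L^2(0,T)$, this Volterra equation has a unique continuous solution $W$. Writing $\eta=y-2\ell_0$, define
$$V(y)=-c\int_{\eta_-(y)}^{3T}W(y,\sigma)\,d\sigma+\mathbf 1_{\{y>\ell_0\}}\,c\int_{\gamma(\eta)}^yW(s,\eta)\,ds,$$
$$J(y)=\begin{cases}0,&y<\ell_0,\\ u_0'(y-\ell_0)+(p+V)(2\ell_0-y),&\ell_0<y<2\ell_0,\\ -p(\gamma(\eta))\,\gamma'(\eta),&y>2\ell_0,\end{cases}$$
and $\mathcal E[X,p]=p+J+V\in L^2(0,T)$. These objects have three properties.

- **(i)** On each block, $J$ depends only on the restriction of $(X,p)$ to the earlier blocks.
- **(ii)** Uniformly in $X$, $|V(y)|\le C(1+\int_0^y|p|)$. For fixed $X$, $|V[p]-V[\tilde p]|(y)\le C\int_0^y|p-\tilde p|$.
- **(iii)** If $X_n\to X$ uniformly and $p_n\rightharpoonup p$ in $L^2$, then $V_n\to V$ uniformly.

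Property (i) follows from $\gamma(\eta)\le|\eta|$. The other two follow from Gronwall's lemma in (6.1). For (iii), note that $\gamma_n$ and the primitives of $p_n$ converge uniformly.

If $p$ is the trace for the datum $\phi$ and the front $X$, then $\phi=\mathcal E[X,p]$. For $y<\ell_0$, this is the identity $p_0(y)=W_y(y,-y)$. For $y>\ell_0$, it follows by differentiating (6.1) along the boundary $\eta=y-2\ell_0$.

By (i) and (ii), the map $\mathcal E[X,\cdot]$ is injective. Hence, conversely, $\mathcal E[X,p]=\phi$ implies that $p$ is that trace. The same statements hold on every initial interval $[0,Y]\subset[0,T]$.

### Step 2. Orbits

Define $\Phi$ and $k$ by (1.4) on $[\ell_0,\ell_0+T]$, and extend $k$ as a constant beyond $\bar z=\Phi(\ell_0+T)$.

An *orbit* on $[0,Y]$ is a pair $(Z,p)\in AC\times L^2$ satisfying (2.2) with $q=\sqrt2e^{\nu(\ell_0-y)/2}p$. Its front is $X=\Phi^{-1}(\min(Z,\bar z))$, and its datum is $\mathcal E[X,p]$. By Step 1, an orbit describes a solution of (1.1)–(1.2) as long as $Z<\bar z$.

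Conversely, every global solution gives an orbit on $[0,T]$ with the same datum. To obtain it, stop the front at $\ell_0+T$, take the corresponding trace, and continue $Z$ beyond $\bar z$ by integrating (2.2). This orbit determines $\ell$ for $0\le t\le T$.

Call an orbit *regular* if every $y_0\in[0,Y)$ has a right neighbourhood on which $q^2$ equals a constant different from $k(Z(y_0))$.

### Step 3. A regular orbit is the only orbit with its datum

Let $(\tilde Z,\tilde p)$ be an orbit with the same datum as a regular orbit $(Z,p)$. If the fronts coincide, then so do the traces, and hence the orbits.

Otherwise, let $y_0<Y$ be the last point up to which the fronts agree. Then $Z(y_0)=\tilde Z(y_0)<\bar z$. Let $g$ be the constant value of $q^2$ to the right of $y_0$, and let $\rho(y)=\max_{[y_0,y]}|Z-\tilde Z|$.

Restart both solutions at time $\lambda(y_0)$. This only translates $y$ and $Z$, and by (2.1) it leaves $q^2$ unchanged. So (2.7) gives $|\tilde q^2-g|\le C\rho$ on a right neighbourhood of $y_0$.

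If $g<k(Z(y_0))$, both fronts are stationary on a right neighbourhood of $y_0$. If $g>k(Z(y_0))$, let $F$ be a primitive of $1/(g-k)$ near $Z(y_0)$. It is bi-Lipschitz, and to the right of $y_0$
$$\big|(F(\tilde Z)-F(Z))'\big|=\frac{|\tilde q^2-g|}{g-k(\tilde Z)}\le C\rho .$$
Gronwall's lemma gives $\rho=0$ there. Both cases contradict the choice of $y_0$.

### Step 4. Data of regular orbits are dense in $L^2(0,T)$

Fix $\phi$. Suppose a regular orbit has been built on $[0,i\ell_0]$, with datum close to $\phi$; for $i=0$ there is nothing to build. Extend this datum by $\phi$. Theorem 1 gives an orbit $(Z,p)$ on $[0,T]$ with the extended datum. By Step 3, it extends the regular orbit.

We approximate $(Z,p)$ on $I_i$, in $C^0\times L^2$, by regular continuations $(Z_n,p_n)$. By (i) and (iii), their data then converge to $\phi$ in $L^2(I_i)$, which completes the induction.

Choose step functions $\mu_n$ with nonzero values such that $\mu_n\to q^2-k(Z)$ in $L^1(I_i)$. Choose step functions $s_n$ with values $\pm1$ such that $s_n|q|\to q$ a.e. Partition $I_i$ into cells on which $\mu_n$ and $s_n$ are constant. Take the mesh so small that $k$ oscillates by less than $\min(1/n,\min|\mu_n|)$ on intervals of length $(\max|\mu_n|+\max k)\cdot\text{mesh}$.

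Start from $Z_n(i\ell_0)=Z(i\ell_0)$. On successive cells $[\alpha,\beta)$, set
$$q_n=s_n\big(\mu_n+k(Z_n(\alpha))\big)_+^{1/2},$$
and solve (2.2) there with this constant $q_n$, using Peano's theorem.

On each closed cell, $q_n^2-k(Z_n)$ has the strict sign of $\mu_n$. So the orbit is regular. Moreover $|Z_n'-(\mu_n)_+|\le1/n$, so $Z_n\to Z$ uniformly. It follows that $q_n^2\to q^2$ in $L^1(I_i)$, and hence $q_n\to q$ in $L^2(I_i)$.

### Step 5. Compactness

Let $(Z_n,p_n)$ be orbits on $[0,T]$ whose data $\phi_n$ converge to $\phi$ in $L^2$. We show that a subsequence converges in $W^{1,1}\times L^2$ to an orbit with datum $\phi$. Suppose this is known on the blocks before $I_i$.

First, $J_n\to J$ in $L^2(I_i)$. This is clear for $i\le1$. For $i\ge2$, observe that
$$H_n'=1+\mathbf 1_{\{Z_n<\bar z\}}\,Z_n'/k(Z_n)\longrightarrow H'$$
in measure on the earlier blocks. Here we use that $Z'=0$ a.e. on $\{Z=\bar z\}$. On $(2\ell_0,(i+1)\ell_0)$, the primitives $-\int_0^{\gamma_n(y-2\ell_0)}p_n$ of $J_n$ converge uniformly. Since $H_n'\ge1$, the squared $L^2$ norms of $J_n$ on this interval,
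$$\int_0^{\gamma_n((i-1)\ell_0)}\frac{p_n^2}{H_n'}\,dy,$$
converge to that of $J$. Weak convergence and convergence of norms give strong convergence.

By (ii) and Gronwall's lemma, $|p_n|\le|\phi_n-J_n|+C$ on $I_i$. Thus the $p_n^2$ are equi-integrable and the $Z_n$ are equicontinuous. Along a subsequence, $Z_n\to Z$ uniformly and $p_n\rightharpoonup p$.

By (iii), $p_n=\phi_n-J_n-V_n$ converges strongly in $L^2(I_i)$, and $\mathcal E[X,p]=\phi$ there. Since $k$ is continuous, (2.2) passes to the limit in $L^1(I_i)$. This completes the induction.

### Step 6. Conclusion

Let $\phi|_{(0,T)}$ be the datum of a regular orbit with front $X$, and let $\phi_n\to\phi$. By Steps 3 and 5, the fronts $X_n$ of any orbits with data $\phi_n$ converge uniformly to $X$. The corresponding functions $\ell_n$ then converge uniformly on $[0,T]$, because
$$|\ell_n(\lambda(y))-\ell(\lambda(y))|\le2|X_n(y)-X(y)| .$$
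So $\phi$ is not in the closure of $\mathcal B_N$. Such $\phi$ are dense by Step 4. Hence $\mathcal B_N$ is nowhere dense. ∎
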